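\documentclass[10pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bF}{\bar F}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cP}{\mathcal{P}}

\title[]{Finite-sample false discovery control of the Benjamini-Hochberg procedure for pairwise comparisons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\citet{BY2001} asked whether the Benjamini-Hochberg (BH) procedure controls the false discovery rate (FDR) when it is applied to all pairwise comparisons of normal means. The known answers are asymptotic, or assume that all the means are equal. We prove that the unmodified procedure has FDR at most $\alpha$, for every vector of means and every $\alpha\le0.05$, in every balanced one-way layout that has at most $50$ groups or at most $5000$ error degrees of freedom. The first case includes a known variance. The second gives exact control for any realistic number of groups once the variance estimate is limited to $5000$ degrees of freedom. Under the complete null hypothesis the result holds for up to $5000$ groups. We also show that the stronger bound familiar from positive dependence, $\alpha$ times the proportion of true nulls, is false for this problem. The proof isolates the configurations at which monotonicity fails, shows that they form a thin set, and pays for them with the share of $\alpha$ left unused by the false null hypotheses.
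\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Consider $m$ independent samples of a common size $n$ from normal populations with means $\mu_1,\dots,\mu_m$ and a common variance. There are $q=\binom m2$ pairwise hypotheses
\begin{equation}\label{hyp}
H_{ij}:\ \mu_i=\mu_j,\qquad 1\le i<j\le m,
\end{equation}
each tested with a two-sided t-statistic based on the pooled variance, or with a z-statistic if the variance is known. The family-wise error rate for \eqref{hyp} is well understood through Tukey's studentized range method and the theorem of \citet{Hayter}. Much less is known about the false discovery rate (FDR) of \citet{BH1995}, the expected fraction of true hypotheses among those rejected.

\citet{WJT} recommended the Benjamini-Hochberg (BH) procedure for \eqref{hyp} on the evidence of simulations. \citet{BY2001} proved that BH controls the FDR under a positive dependence condition, PRDS, and on p.~1882 named pairwise comparisons of normal means, ``either Studentized or not'', as an important open case. Pairwise differences are not PRDS \citep{Yekutieli}. Nor can one appeal to a general theorem for two-sided Gaussian tests, because \citet{Dobriban} and \citet{Lei} have shown that BH can exceed its level for such tests.

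There are three kinds of partial answers. The first concerns the complete null hypothesis $\mu_1=\dots=\mu_m$, where FDR control is the Simes inequality. \citet{Yekutieli} proved it under conditions on the critical values; for z-statistics at level $0.05$ these allow up to $68$ groups (see the account in \citealp{Zhang}). \citet{Zhang} proved the Simes inequality for any fixed number of two-sided Gaussian tests at sufficiently small, unspecified levels. The second kind is asymptotic. \citet{LLS}, whose paper is our starting point, showed that BH controls the directional FDR in the limit $m,n\to\infty$ when at least one difference is large. They need neither normality nor exact balance, but their theorem gives no guarantee for a given design. The third kind changes the procedure. One may divide $\alpha$ by $\sum_{r\le q}1/r$ \citep{BY2001}, which exceeds $7$ for the $41$ groups of \citet{WJT}, or calibrate each test conditionally \citep{FL}.

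Here we prove exact control for BH itself, at conventional levels and for arbitrary means, over an explicit range of designs. To our knowledge this is the first such result that allows some of the hypotheses \eqref{hyp} to be false. It does not settle the question for every design and level; Section~\ref{sec:discussion} lists what remains.

\subsection{Organization and notation}
Section~\ref{sec:main} states the theorem and derives it from a bound on the contribution of one true hypothesis. That bound is proved in Section~\ref{sec:key}, with two estimates deferred to Appendix~\ref{app:further}.

We write $\phi_v$ for the $N(0,v)$ density, $\Phi$ for the standard normal distribution function, $\bar\Phi=1-\Phi$, and $x_\pm=\max(\pm x,0)$. The density and upper tail of the $t_\nu$ distribution are $f$ and $\bF$. With $a=\alpha/(2q)$, we use the following functions of $t>0$, often omitting the argument:
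\[
\tau=\frac{\bF}{a},\quad \lambda=\frac f{\bF},\quad H=t\lambda,\quad \psi=\Bigl(1+\frac{t^2}\nu\Bigr)\lambda,\quad y=\frac{t^2}{\nu+t^2},\quad h=\nu y .
\]
For real $r\in(0,q]$, $t_r$ is defined by $\tau(t_r)=r$. Thus $t_1>\dots>t_q$ are the BH critical values, $\bF(t_q)=\alpha/2$, $\bF(t_{m-1})=\alpha/m$, and $|dt|/t=|d\tau|/(\tau H)$. We put $y_0=y(t_q)$ and $h_0=h(t_q)$. Elementary properties of these functions are collected in Lemma~\ref{lem:t}. All numerical constants come from closed-form expressions and tabulated t quantiles.

\section{Main results}\label{sec:main}

After multiplying the sample means by a constant, the model takes the following form.

\begin{assumption}[Balanced normal layout]\label{as:model}
$X_k\sim N(\mu_k,1/2)$, $1\le k\le m$, and $s$ are independent, and $\nu s^2\sim\chi^2_\nu$ for an integer $\nu$. We allow $\nu=\infty$, meaning $s=1$. The test statistics are $T_{kl}=(X_k-X_l)/s$.
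\end{assumption}

\begin{assumption}[Level and degrees of freedom]\label{as:df}
$0<\alpha\le0.05$ and $\nu\ge\min(m,12\log m)$.
\end{assumption}

The pooled variance has $\nu=m(n-1)\ge m$, so it always meets the condition on $\nu$.

\begin{definition}[Level-$\alpha$ BH for pairwise comparisons]
Let $R$ be the largest $r\in\{1,\dots,q\}$ such that at least $r$ ordered pairs $(k,l)$ have $T_{kl}\ge t_r$. Reject $H_{kl}$ if $|T_{kl}|\ge t_R$. If there is no such $r$, put $R=0$ and reject nothing.
\end{definition}

\begin{theorem}[Exact FDR control for pairwise comparisons]\label{thm:main}
Suppose Assumptions~\ref{as:model} and~\ref{as:df} hold. If $m\le50$ or $\nu\le5000$, then
\[
FDR\le\alpha\qquad\text{for every }(\mu_1,\dots,\mu_m)\in\mathbb{R}^m .
\]
When $\mu_1=\dots=\mu_m$, the same is true if $m\le5000$ or $\nu\le5000$.
\end{theorem}

A balanced experiment falls outside the theorem only if it has both more than $50$ groups and more than $5000$ observations. Even then, one may estimate the variance from $5000$ prespecified orthonormal residual contrasts, and the theorem applies to any $m\le10^{180}$. Little is lost: the upper $0.025$ point of $t_{5000}$ is $1.9604$, against $1.9600$ for the normal law.

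Let $q_0$ be the number of true hypotheses and $q_1=q-q_0$. Under PRDS one has $FDR\le\alpha q_0/q$, because each true hypothesis contributes at most $\alpha/q$. No argument of that form can prove Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:counter}
Let $m=3$, $\nu=\infty$, $0<\alpha<1$ and $\mu=(0,0,M)$. Then $FDR>\alpha q_0/q$ for all large $M$.
\end{proposition}

The proof is in Appendix~\ref{app:counter}. We therefore let a true hypothesis exceed its allowance, and bound the total excess by $\alpha q_1/q$.

\subsection{Proof of Theorem~\ref{thm:main}}
The case $m=2$ is trivial. We may also assume $\nu<\infty$. Indeed, as $\nu\to\infty$ with $m$ and $\mu$ fixed, $s\to1$ and the critical values converge, so the false discovery proportion converges in probability to its known-variance version.

For an ordered pair with $\mu_i=\mu_j$, let
\[
C_{ij}=\sum_{r=1}^q\frac1rP(T_{ij}\ge t_r,\ R=r),\qquad u_{ij}=\#\{k:\mu_k\ne\mu_i\}.
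\]
The FDR is the sum of the $2q_0$ numbers $C_{ij}$. Under the complete null, Lemma~\ref{lem:key}(ii) below gives $C_{ij}\le a$, so $FDR\le2qa=\alpha$. Otherwise $q_1\ge m-1$, and Lemma~\ref{lem:key}(i) provides $L_0,L_1\ge0$, depending only on $(m,\nu,\alpha)$, such that
\begin{equation}\label{key}
C_{ij}\le a\{1+(m-2)L_0+u_{ij}L_1\},\qquad qL_0+\tfrac12(m-2)L_1\le1 .
\end{equation}
The sum of $u_{ij}$ over unordered true pairs counts the triples of groups in which exactly two means agree. Each such triple contains two false hypotheses, and each hypothesis lies in $m-2$ triples. The sum is therefore at most $q_1(m-2)/2$. Since also $q_0(m-2)\le qq_1$,
\[
FDR\le\frac\alpha q\Bigl[q_0+q_1\bigl\{qL_0+\tfrac12(m-2)L_1\bigr\}\Bigr]\le\alpha .\qquad\qed
\]

\section{Proof of the bound for one hypothesis}\label{sec:key}

\begin{lemma}[Contribution of a true hypothesis]\label{lem:key}
Suppose Assumptions~\ref{as:model} and~\ref{as:df} hold, with $m\ge3$, $\nu<\infty$ and $\mu_i=\mu_j$.
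\begin{enumerate}
\item[(i)] If $m\le50$ or $\nu\le5000$, then \eqref{key} holds.
\item[(ii)] If all the means are equal and $\min(m,\nu)\le5000$, then $C_{ij}\le a$.
\end{enumerate}
\end{lemma}

The obstacle is the following. When $X_i$ moves up and $X_j$ moves down, the evidence against $H_{ij}$ grows, but $X_i$ approaches the points above it and $X_j$ those below it. A rejection can be lost, and in a step-up procedure one lost rejection can undo many others. We show that a single loss rarely matters, because stretching all the statistics by one step of the critical values repairs it. Moreover, a loss can matter only when at least $m$ statistics are large, and there the steps are short.

\subsection{A differential inequality}
We start from a continuous form of the telescoping argument of \citet{BY2001}, and condition on a sum of squares as in \citet{FL}. Shift the means so that $\mu_i=\mu_j=0$, and put
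\[
Z=X_i-X_j,\qquad S=\tfrac12(X_i+X_j),\qquad T=Z/s,\qquad V=Z^2+\nu s^2 .
\]
Then $T\sim t_\nu$, $V\sim\chi^2_{\nu+1}$, $S\sim N(0,1/4)$ and $(X_k)_{k\ne i,j}$ are independent. Write $P_t$ and $\bE_t$ for conditioning on $T\ge t$, so that $C_{ij}=a\sum_rP_{t_r}(R=r)$.

The letter $g$ denotes an ordered pair of groups. We call the pairs $(k,i)$ and $(j,k)$, $k\ne i,j$, \emph{exposed}. An integer $\rho\in[1,q]$ is a \emph{witness at $t$} if $t_\rho\le t$ and at least $\rho$ pairs have $T_g\ge t_\rho$. It is a \emph{strict witness at $t$} if this remains true when exposed pairs are counted only if $T_g\ge t$. Let $J_t$ be the indicator that there is a witness at $t$, and $I_t$ the indicator that there is a strict witness.

For an exposed pair $g$, let $\cP_g$ be the event that $T\ge T_g\ge t_q$ and that, at $t=T_g$, there is a strict witness but there would be none if $g$ were not counted. Put
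\[
\Lambda_g=\bE\bigl[\one_{\cP_g}/\bF(T_g)\bigr].
\]
Next use $(X_1,\dots,X_m,V)$ as coordinates, so that $s=\{(V-Z^2)/\nu\}^{1/2}$, and put
\begin{equation}\label{Gamma}
\Gamma_i=\bE\int dX_j\int_{t_q}^{t_1}\frac{f(t)}{\bF(t)^2}\sum_{X_i}\bF(T)\,\phi_{1/4}(S)\,dt .
\end{equation}
The expectation is over $V$ and $(X_k)_{k\ne i,j}$. The sum is over the values of $X_i$ with $T>t$ at which $I_t$ jumps from $0$ to $1$ as $X_i$ increases. Define $\Gamma_j$ in the same way with $X_j$ decreasing and $X_i$ integrated, and let $\Gamma=(\Gamma_i+\Gamma_j)/2\ge0$.

\begin{lemma}\label{lem:diff}
We have
\begin{equation}\label{master}
\frac{C_{ij}}a\le1+\frac32\sum_{g\text{ exposed}}\Lambda_g-\Gamma .
\end{equation}
Moreover, $C_{ij}\le a$ if $\nu\le2t_q^2$, or if $\nu\le8t_q^2$ and all the means are equal.
\end{lemma}

\begin{proof}
Let $K_t$ be $I_t$ or $J_t$, and let $\Pi(t)=P_t(K_t=1)$. Then $\Pi(t)=0$ for $t<t_q$ and $\Pi(t_1)=1$. On $\{R=r\}$ we have $K_{t_r}=1$ and $K_t=0$ for $t<t_r$. Since $K_{t_r}\ge\lim_{t\uparrow t_r}K_t$ in any case, $\Pi$ jumps by at least $P_{t_r}(R=r)$ at $t_r$. Between critical values $\Pi$ is Lipschitz, because each $T_g$ has a bounded density. Hence
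\[
C_{ij}/a\le1-\int_{t_q}^{t_1}\Pi'(t)\,dt .
\]

The indicator $K_t$ is a nondecreasing function of finitely many indicators $\one\{T_g\ge c\}$, whose boundaries are distinct hyperplanes in $(X,s)$. Let $D_g\ge0$ be its distributional derivative in $T_g$. Thus $\bE[\chi D_g]$ is the sum over $c$ of the density of $T_g$ at $c$, weighted by $\chi$ and restricted to the event that $\one\{T_g\ge c\}$ decides $K_t$. On $\{T>t\}$, $D_g$ vanishes for $g=(i,j)$ and $(j,i)$. For the other pairs, with $V$ fixed,
\begin{equation}\label{partials}
s\frac{\partial T_g}{\partial X_i}=\epsilon_g'+\frac{T_gT}\nu,\qquad -s\frac{\partial T_g}{\partial X_j}=\epsilon''_g+\frac{T_gT}\nu .
\end{equation}
Here $\epsilon'_{(i,k)}=\epsilon''_{(k,j)}=1$, $\epsilon'_{(k,i)}=\epsilon''_{(j,k)}=-1$, and all other values are $0$.

Differentiating the conditioning event contributes $\lambda(t)\{P_t(K_t=1)-P(K_t=1\mid T=t)\}$ to $\Pi'(t)$. After integration by parts in $Z$, this equals
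\begin{equation}\label{drift1}
\frac{f(t)}{\bF(t)^2}\,\bE\iint_{T>t}\bF(T)\phi_{1/4}(S)\,\frac12\Bigl(\frac{\partial K_t}{\partial X_i}-\frac{\partial K_t}{\partial X_j}\Bigr)dX_i\,dX_j .
\end{equation}
Given $V$, the density of $(X_i,X_j)$ is $\phi_{1/4}(S)\bF(T)\psi(T)/s$. So \eqref{drift1} is also
\begin{equation}\label{drift2}
\frac{\lambda(t)}{\bF(t)}\sum_g\bE\Bigl[\frac{\one\{T>t\}}{\psi(T)}\Bigl(\frac{\epsilon_g'+\epsilon_g''}2+\frac{T_gT}\nu\Bigr)D_g\Bigr].
\end{equation}

Take $K_t=I_t$. For an exposed $g$, $I_t$ depends on $T_g$ only through $\one\{T_g\ge t\}$, and $p_g(t)=\bE[\one\{T>t\}D_g]$ is the density of $T_g$ on $\cP_g$. The dependence of $I_t$ on $t$ adds $-\sum_{g\text{ exposed}}p_g(t)/\bF(t)$ to $\Pi'(t)$. In \eqref{drift1}, the positive parts of $\partial I_t/\partial X_i$ and $-\partial I_t/\partial X_j$ integrate over $t$ to $\Gamma$. By \eqref{partials}, the negative parts come only from exposed pairs. Since $\lambda(t)\le\psi(t)\le\psi(T)$, each such pair costs at most $p_g(t)/\{2\bF(t)\}$. This proves \eqref{master}.

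Now take $K_t=J_t$, for which $\Pi'(t)$ is exactly \eqref{drift2}. Each $D_g$ is supported on $T_g\ge t_q$. If $\nu\le2t_q^2$, every term is therefore nonnegative.

If all the means are equal, then $J_t$ and the law of the data are invariant under relabelling. Restrict the term for $g=(i,k)$ to $T_{kj}>t$, exchange the labels $i$ and $k$, and add the result to the term for $(k,i)$. With $u=T_{ki}$, the coefficient of $\one\{T>t\}D_{(k,i)}$ becomes
\[
\frac{uT/\nu-1/2}{\psi(T)}+\frac{u(T+u)/\nu+1/2}{\psi(T+u)}\ \ge\ \frac u{\psi(T)}\Bigl\{\frac{2T}\nu-\frac1{2(T+u)}\Bigr\},
\]
where we used $\psi(T)/\psi(T+u)\ge T/(T+u)$. This is nonnegative if $\nu\le8t_q^2$. The term for $(j,k)$ is paired with that for $(k,j)$ in the same way. Hence $\Pi'\ge0$.
\end{proof}

\subsection{The events $\cP_g$ are thin}
Fix an exposed pair $g$, with third index $k$. A \emph{ray} is a curve in $\{T\ge T_g>0\}$, parametrized by $t=T_g\in(0,\infty)$, along which positive statistics smaller than $T_g$ are proportional to $t$, and statistics that are at least $T_g$ remain so. The number $N$ of pairs with statistic at least $T_g$ is constant on a ray. Given a partition of $\{T\ge T_g>0\}$ into rays, write the law of the data on this set as a mixture of measures $G(t)f(t)\,dt$ on the rays. Let $\langle\cdot\rangle$ denote integration over the rays.

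\begin{lemma}\label{lem:ray}
On every ray $N\ge m$, and
\[
\Lambda_g\le\Bigl\langle\,\sup_{t_q\le t\le t_{N-1}}G(t)/\tau(t)\Bigr\rangle .
\]
\end{lemma}

\begin{proof}
The points $X_i,X_j,X_k$ form a chain with both gaps at least $ts$, which gives three pairs. Every other point is at distance at least $ts$ from one end of the chain. Hence $N\ge m$. If $t\ge t_{N-1}$, then $N-1$ is a strict witness without $g$. So $t<t_{N-1}$ on $\cP_g$.

Suppose that the point $t$ of a ray lies in $\cP_g$, with strict witness $\rho\ge\tau(t)$, and let $\tau(t')\le\tau(t)-1$. Since $\tau H=tf(t)/a$ decreases in $t>1$, the quantity $\log(t_{r-1}/t_r)=\int_{r-1}^rd\tau/(\tau H)$ decreases in $r$. Hence $t'/t\ge t_{\rho-1}/t_\rho$ and $t'\ge t_{\rho-1}$. Every pair counted for $\rho$ at $t$ is then counted for $\rho-1$ at $t'$. So $\rho-1$ is a strict witness at $t'$ without $g$, and the point $t'$ is not in $\cP_g$.

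Thus $\tau$ varies by at most $1$ on the part of the ray in $\cP_g$. The contribution of the ray to $\Lambda_g$ is the integral of $G\,d\tau/\tau$ over that part.
\end{proof}

To average over rays, let $d_g=\mu_k$ if $g=(k,i)$ and $d_g=-\mu_k$ if $g=(j,k)$. The variable $X_k-S\sim N(\mu_k,3/4)$ is independent of $(Z,s)$. So, for a function $\chi\ge0$ of $s$,
\begin{equation}\label{far}
\langle G(t)\chi\rangle=\frac1{\lambda}\bE_t\bigl[s\,\phi_{3/4}(ts+Z/2-d_g)\chi\bigr]\le\frac{\phi_{3/4}(0)}{H}\,\bE_t[ts\,\chi].
\end{equation}
If $d_g\le0$, the middle expression is at most its value at $d_g=0$. In that case $T_g\sim t_\nu$ is independent of $W=(\nu+T_g^2)s^2\sim\chi^2_{\nu+1}$. Given $s$ and $b=sT_g$, we have $Z\sim N(-b/2,3/4)$, and $b^2=yW$ when $T_g=t$. The value at $d_g=0$ is thus $\bE[\bar\Phi(\sqrt{3yW})\chi]$. Using $\bar\Phi(x)\le\phi_1(x)/x$ and $\bE W^{-1/2}\le(\nu-1)^{-1/2}$, we obtain
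\begin{equation}\label{tie}
\langle G(t)\chi\rangle\le\omega(t)\,\tilde\bE\chi\quad\text{if }d_g\le0,\qquad \omega(t)=\frac{(1+3y)^{-\nu/2}}{\sqrt{6\pi(\nu-1)y}} .
\end{equation}
Under $\tilde\bE$, the variable $W=(\nu+t^2)s^2$ is distributed as $\chi^2_\nu/(1+3y)$.

Of the two exposed pairs with third index $k$, at least one has $d_g\le0$, and both do if $\mu_k=0$. By \eqref{master}, the first inequality in \eqref{key} holds as soon as
\begin{equation}\label{L0L1}
3\Lambda_g\le L_0\ \text{ whenever }d_g\le0,\qquad \tfrac32\Lambda_g\le L_1\ \text{ for all exposed }g .
\end{equation}

Our main choice of rays keeps $X$ fixed and varies $s$. Then $G(t)f(t)$ is proportional to $t^{-\nu-1}\exp\{-\nu b^2/(2t^2)\}$, so
\begin{equation}\label{score}
\frac{d\log G}{d\log t}=(1-y)(W-\nu-1).
\end{equation}
Since $1/\tau$ increases in $t$, Lemma~\ref{lem:ray} gives
\begin{equation}\label{right}
\Lambda_g\le\frac{\langle G(t_{m-1})\rangle}{m-1}+\int_{m-1}^q\bigl\langle G\,(1-y)(\nu+1-W)_+\bigr\rangle\frac{d\tau}{\tau^2H}.
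\end{equation}
By Lemma~\ref{lem:t}, $\bE_t[ts]\le\sqrt H$ and $\bE_t(V-W)=1-t^2+t\psi\le2$. Also $V\ge W$ when $T\ge t$, so $\bE_t(\nu+1-W)_+\le\sqrt{(\nu+1)/\pi}+2$. When $W\le\nu+1$ we have $(1-y)ts\le(1-y)\sqrt{(\nu+1)y}\le\sqrt H$. As $\frac32\phi_{3/4}(0)<0.691$, \eqref{far} and \eqref{right} allow the choice
\begin{equation}\label{L1}
L_1=0.691\Bigl\{\frac{H(t_{m-1})^{-1/2}}{m-1}+\Bigl(\sqrt{\frac{\nu+1}\pi}+2\Bigr)\int_{m-1}^q\frac{d\tau}{\tau^2H^{3/2}}\Bigr\}.
\end{equation}

\subsection{Proof of Lemma~\ref{lem:key} when $\nu\le8t_q^2$}
Part (ii) is contained in Lemma~\ref{lem:diff}. If $\nu\le9$, then $t_q>2.26$, so $\nu\le2t_q^2$ and part (i) holds with $L_0=L_1=0$.

Let $\nu\ge10$. For $t\ge t_q$ we have $y\ge1/9$, that is, $\nu\le9h$. We also have $H\ge h\ge2.85$, because $t_q>2$ when $\nu\le60$. Thus $\nu+1\le9.9H$, and \eqref{L1} gives
\[
(m-1)L_1\le0.691\bigl(2.85^{-1/2}+\sqrt{9.9/\pi}\,/2.85+2\cdot2.85^{-3/2}\bigr)<1.13 .
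\]
Next,
\[
\tilde\bE\,(1-y)(\nu+1-W)_+\le(1-y)\Bigl(1+\frac{3h+\sqrt{\nu/\pi}}{1+3y}\Bigr)\le\frac89+2h+2\sqrt{h/\pi}\le3H .
\]
Since $\omega$ decreases, \eqref{tie} and \eqref{right} allow $L_0=12\,\omega(t_q)/(m-1)$, so that $qL_0=6m\,\omega(t_q)$.

Assumption~\ref{as:df} gives $m\le\max(\nu,e^{\nu/12})$. For $10\le\nu\le32$ it follows that
\[
m(1+3y_0)^{-\nu/2}\le\nu\Bigl(\frac{\nu+4}{\nu+16}\Bigr)^{\nu/2}<0.46,
\]
the largest value of the middle expression being at $\nu=10$. For $\nu>32$ the same bound follows from $1+3y_0\ge4/3$. Finally $6\pi(\nu-1)y_0\ge6\pi(0.9)(2.85)>6.95^2$. Hence $qL_0<0.4$, and \eqref{key} holds. \qed

\subsection{Proof of Lemma~\ref{lem:key} when $\nu>8t_q^2$}\label{sec:caseB}
The upper $0.025$ point of $t_{33}$ exceeds $2.034$, so now $\nu\ge34$. Assumption~\ref{as:df} then gives $(2/\nu)\log(m/2)\le1/6$. By Lemma~\ref{lem:t}(b),
\[
1+t_{m-1}^2/\nu\le(1+t_q^2/\nu)(m/2)^{2/\nu}<\tfrac98e^{1/6}<\tfrac43 .
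\]
Therefore $y_0<1/9$, and $y<1/4$ on $[t_q,t_{m-1}]$.

\smallskip\noindent\emph{Pairs with $d_g\le0$.}
Put $\kappa=2h(1-3y)/(1+3y)>0$. From $H\le h+1-y$,
\[
\frac{d\log(\omega/\tau)}{d\log t}=H-(1-y)-\frac{3h(1-y)}{1+3y}\le-\kappa,
\]
so $\int_{t_q}^{t_{m-1}}\kappa(\omega/\tau)\,dt/t\le\omega(t_q)/q$. Suppose that $d\log(G/\tau)/d\log t\le\sigma$ on the rays, where $\sigma$ is a function of $t$ and $s$. Bound the supremum in Lemma~\ref{lem:ray} by the value at $t_q$ plus the positive variation. Then \eqref{tie} gives
\begin{equation}\label{left}
q\Lambda_g\le\omega(t_q)\Bigl(1+\max_{t_q\le t\le t_{m-1}}\frac{\tilde\bE\sigma_+}\kappa\Bigr).
\end{equation}
By \eqref{score} we can take $\sigma=(1-y)(W-\nu)+h$. Under $\tilde\bE$ this is $\frac{1-y}{1+3y}(\chi^2_\nu-\nu)-\kappa$, so
\[
\frac{\tilde\bE\sigma_+}\kappa\le\frac{\sqrt{\nu/\pi}}{2\nu}\Bigl(\frac1y+\frac2{1-3y}\Bigr).
\]
The last bracket is convex in $y$, decreases on $(0,1/9]$, and equals $12$ at both $1/9$ and $1/4$. Its maximum is therefore at $y_0$, and we may take
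\begin{equation}\label{L0}
qL_0=\frac{3(1+3h_0/\nu)^{-\nu/2}}{\sqrt{6\pi h_0(1-1/\nu)}}\Bigl\{1+\sqrt{\frac\nu\pi}\Bigl(\frac1{2h_0}+\frac1{\nu-3h_0}\Bigr)\Bigr\}.
\end{equation}
For $h_0\le\nu/9$, both \eqref{L0} and $\omega(t_q)$ have logarithmic derivative in $h_0$ below $-1$. Apart from the factor $\sqrt{\nu/\pi}$, every part of \eqref{L0} decreases in $\nu$. Using $t_q>2$ for $\nu\le60$ and $t_q^2>3.8414$ always, evaluation at the ends of three ranges gives the following bounds.
\begin{center}
\begin{tabular}{c|ccc}
\hline
range of $\nu$ & $h_0\ge$ & $\omega(t_q)\le$ & $qL_0\le$\\ \hline
$[34,60]$ & $3.57$ & $0.001180$ & $0.0064$\\
$[60,500]$ & $3.61$ & $0.000842$ & $0.0076$\\
$[500,5000]$ & $3.81$ & $0.000416$ & $0.0079$\\ \hline
\end{tabular}
\end{center}
Put $\eta=\exp\{-(h_0-3.81)_+\}$. We have shown that $\omega(t_q)\le0.000416\,\eta$ for all $\nu\ge500$, and that for $\nu\le5000$
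\begin{equation}\label{008}
3q\Lambda_g\le0.008\,\eta\qquad\text{whenever }d_g\le0 .
\end{equation}

\smallskip\noindent\emph{Part (i).}
We use the values of $H$ in Lemma~\ref{lem:t}(d). If $\nu\le1000$, then \eqref{L1} gives
\[
(m-1)L_1\le0.691\,(4.29^{-1/2}+19.86\cdot4.29^{-3/2})<1.88 .
\]
If $1000<\nu\le5000$ and $m>50$, then $\bF(t_{m-1})<0.001$. Splitting the integral at $\tau=2.5(m-1)$ and $\tau=5(m-1)$ gives
\[
(m-1)L_1\le0.691\Bigl\{8.67^{-1/2}+41.9\Bigl(\frac{0.6}{8.67^{3/2}}+\frac{0.2}{7.42^{3/2}}+\frac{0.2}{4.57^{3/2}}\Bigr)\Bigr\}<1.80 .
\]
In both cases \eqref{008} completes the proof of \eqref{key}. In the remaining case we use rays that stretch the data instead. The next lemma is proved in Appendix~\ref{app:stretch}.

\begin{lemma}\label{lem:stretch}
Let $m\le50$ and $\nu>\max(1000,8t_q^2)$. Then \eqref{L0L1} holds with $(m-2)L_1=1.85$ and $qL_0=0.06$.
\end{lemma}

Since $0.06+1.85/2<1$, this proves part (i).

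\smallskip\noindent\emph{Part (ii).}
We first extend \eqref{008} to $\nu>5000$ and $m\le5000$ when all the means are equal. Use the rays that fix $s$ and the grand mean $\bar X$ and dilate $X-\bar X$. On them $G(t)f(t)\propto t^{m-2}e^{-Q/2}$, where $Q=2\sum_l(X_l-\bar X)^2\propto t^2$. We have
\[
Q=Q'+\tfrac23\{b^2+Z^2+(b+Z)^2\}\ge Q'+4yW,
\]
where $Q'\sim\chi^2_{m-3}$ is independent of $(b,Z,s)$. Hence
\[
\frac{d\log(G/\tau)}{d\log t}=m-2-Q+(\nu+1)y+H\le\sigma:=(m-3-Q')+(2+2h-4yW).
\]
By the independence of $Q'$, \eqref{tie} and \eqref{left} apply to this $\sigma$. Under $\tilde\bE$ its second bracket is $2-\kappa+\frac{4y}{1+3y}(\nu-\chi^2_\nu)$, and
\[
\frac1\kappa=\frac1{2h}+\frac3{\nu(1-3y)}\le0.1337 .
\]
Thus $\tilde\bE\sigma_+/\kappa\le0.1337\sqrt{m/\pi}+8/\sqrt{\pi\nu}<5.4$. As $3(0.000416)(6.4)<0.008$, the bound \eqref{008} holds again.

Under the complete null, therefore, $\frac32\sum_g\Lambda_g\le0.008\,\eta(m-2)/q$. There are no false hypotheses to pay for this excess, but the rejections gained as $X_i$ and $X_j$ separate outweigh it. The following lemma, proved in Appendix~\ref{app:gain}, and \eqref{master} give $C_{ij}\le a$. \qed

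\begin{lemma}\label{lem:gain}
If all the means are equal and $\nu>8t_q^2$, then $\Gamma\ge0.0082\,\eta(m-2)/q$.
\end{lemma}

\section{Discussion}\label{sec:discussion}

For balanced normal data at level $0.05$ or below, Theorem~\ref{thm:main} shows that BH needs no correction for dependence in designs of ordinary size. Proposition~\ref{prop:counter} shows that its validity rests in part on the margin $\alpha q_1/q$. The theorem should therefore not be read as support for adaptive versions of BH, which spend that margin.

We have not answered the question of \citet{BY2001} in full. Levels above $0.05$ are not covered, nor are designs with both $m>50$ and $\nu>5000$. These limits are not optimized, but some limit is inherent in the estimates used here. Lemma~\ref{lem:ray} places the thin set at the mode of the density on each ray, and that density becomes more peaked as $m$ and $\nu$ grow.

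Balance is used in the bound $N\ge m$ and in the relabelling argument, so unequal sample sizes need a further idea. We also do not treat the directional error rate studied by \citet{WJT} and \citet{LLS}. For that criterion the margin left by a false hypothesis vanishes as its mean difference tends to zero.

\appendix

\section{Further proofs for Section~\ref{sec:key}}\label{app:further}

\subsection{Proof of Lemma~\ref{lem:stretch}}\label{app:stretch}
Dilating all the data is too costly when some means are far apart, so we stretch only part of each long gap. Let $b=sT_g$. Order the points $X_l$ and write each of the $m-1$ spacings as $bv_r+e_r$, where $bv_r$ is the smaller of the spacing and $b$. Fix $s$, $\bar X$, the ordering, and all $v_r$ and $e_r$, and let $b=ts$ vary. Then $X=x^0+b\,\xi$ for a fixed vector $x^0$, where $\xi$ is the centered configuration with spacings $v_r\le1$.

For a pair $(l,l')$, let $\Delta=|\xi_l-\xi_{l'}|$. The distance $|X_l-X_{l'}|$ equals $b\Delta$ if $\Delta<1$, and is at least $b$ otherwise. These curves are therefore rays, and $N$ is the number of \emph{long} pairs, those with $\Delta\ge1$.

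If $d\le m-1$ spacings have $e_r=0$, the Jacobian of these coordinates is proportional to $b^{d-1}$. So $G(t)f(t)\propto t^{d-1}\exp(-\|x^0+ts\,\xi-\mu\|^2)$. Since $f$ is log-concave for $t^2\le\nu$, on $[t_q,t_{m-1}]$ we have
\begin{equation}\label{curv}
(\log G)''\ge-As^2-\frac{m-2}{t_q^2},\qquad A=2\|\xi\|^2=\frac2m\sum_{\text{pairs}}\Delta^2 .
\end{equation}

\smallskip\noindent\emph{A bound for $A$.}
Color the points by the parity of $\lfloor\xi_l+U\rfloor$, with $U$ uniform on $[0,1]$. A pair with $\Delta<1$ gets two colors with probability $\Delta$, and at most $m^2/4$ pairs get two colors. Hence $\sum_{\Delta<1}\Delta^2\le m^2/4$.

Now let $(l,l')$ be long, with $\xi_l<\xi_{l'}$. As the spacings are at most $1$, at least $\lfloor\Delta\rfloor$ points $\xi_p\in(\xi_l,\xi_{l'}]$ make $(l,p)$ long, and at least $\lfloor\Delta\rfloor$ points $\xi_{p'}\in[\xi_l,\xi_{l'})$ make $(p',l')$ long. The multiset $\{(l,p),(p',l')\}$ determines $l,l',p,p'$. So $\sum_{\Delta\ge1}\lfloor\Delta\rfloor^2\le N(N+1)/2$, and Minkowski's inequality gives
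\[
A\le\frac m2+\frac2m\Bigl(\sqrt N+\sqrt{N(N+1)/2}\Bigr)^2 .
\]
Divided by $(N-1)^2$, the right side decreases in $N$. At $N=m$ it equals $A_m=m/2+(\sqrt2+\sqrt{m+1})^2\le98.2$.

\smallskip\noindent\emph{A bound for $\sup G$.}
If $(\log G)''\ge-C$ on $[t',t'']$, then
\[
\max G\le G(t')+G(t'')+\sqrt{C/(2\pi)}\int_{t'}^{t''}G .
\]
To see this, suppose the maximum is at an interior point $t^\circ$. Then $G(t)\ge G(t^\circ)e^{-C(t-t^\circ)^2/2}$, and it suffices to apply $\bar\Phi(x)\le\frac12e^{-x^2/2}$ on each side of $t^\circ$. With $\tau\ge N-1$ in Lemma~\ref{lem:ray}, we conclude that
\begin{equation}\label{stretch}
(m-1)\Lambda_g\le\langle G(t_q)\rangle+\langle G(t_{m-1})\rangle+\int_{t_q}^{t_{m-1}}\Bigl\langle G\,\Bigl\{\frac{A_ms^2+(m-2)/t_q^2}{2\pi}\Bigr\}^{1/2}\Bigr\rangle dt .
\end{equation}

\smallskip\noindent\emph{The constant $L_1$.}
By Lemma~\ref{lem:t}(d), $\log(t_{m-1}/t_q)=\int_{m-1}^qd\tau/(\tau H)$ is at most its value at $\alpha=0.05$, $m=50$, $\nu=1000$. That value is $\log(3.0984/1.9623)<0.457$. On $[t_q,t_{m-1}]$ we then have
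\[
\frac{t^2}{Ht_q^2}\le\frac{1+t^2/\nu}{t_q^2}<0.263 .
\]
Insert \eqref{far} in \eqref{stretch}, and use the Cauchy-Schwarz inequality with $\bE_ts^2\le H/t^2$. This gives
\[
\tfrac32(m-1)\Lambda_g\le0.691\Bigl[H(t_q)^{-1/2}+H(t_{m-1})^{-1/2}+0.457\Bigl\{\frac{A_m+0.263(m-2)}{2\pi}\Bigr\}^{1/2}\Bigr].
\]
For $m\le20$ the right side is at most $0.691(0.468+0.468+1.3)<1.55$. For $20<m\le50$ it is at most $0.691(0.468+0.340+1.92)<1.886$, and $1.886\cdot48/49<1.85$.

\smallskip\noindent\emph{The constant $L_0$.}
By \eqref{008} we may assume $\nu>5000$. Then
\[
-(\log\omega)'\ge\frac{3t(1-y)^2}{1+3y}\ge5\qquad\text{on }[t_q,t_{m-1}].
\]
Indeed, either $y\le0.02$ and $t\ge1.959$, or $y\le1/4$ and $t\ge10$. Also $\omega(t_{m-1})\le(2/m)\omega(t_q)$ because $\omega/\tau$ decreases, and $\tilde\bE s^2\le1$. Inserting \eqref{tie} in \eqref{stretch} gives, for $d_g\le0$,
\[
3q\Lambda_g\le\frac{3m}2\,\omega(t_q)\Bigl(1+\frac2m+\frac{4.2}5\Bigr)\le3(0.000416)(47)<0.06 .\qquad\qed
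\]

\subsection{Proof of Lemma~\ref{lem:gain}}\label{app:gain}
All the means are $0$, and $\Gamma=\Gamma_i$ by symmetry. Recall that $\nu\ge34$, $y_0<1/9$ and $h_0\ge3.57$. We assign a separate part of \eqref{Gamma} to each $l\ne i,j$.

Fix $V\le\nu$ and all points other than $X_i$, with $X_l\le0$ and $D=X_l-X_j\in(0,\sqrt V)$. As $X_i$ increases from $X_l$, the statistic $T_{il}$ increases from $0$ to $\infty$. Let $x(t)$ be the value of $X_i$ at which $T_{il}=t$. Let $K$ be the number of points other than $X_j$ below $X_l$. Let $\delta\le D$ be the distance from $X_l$ to the nearest point below it.

\smallskip\noindent\emph{Step 1: locating jumps.}
Write $I_t(x)$ for $I_t$ at $X_i=x$, and let $t^*=\sup\{t:I_t(x(t))=0\}\ge t_q$. At $x(t)$ at least $K+2$ statistics are at least $t$, so $\tau(t^*)\ge K+2$.

We claim that if $I_{t'}(x(t'))=0$, $t>t'$ and $\tau(t)>\tau(t')-1$, then $I_t(x(t'))=0$. Suppose instead that $\rho$ is a strict witness at $t$ when $X_i=x(t')$. If $t_\rho\le t'$, it is also one at $t'$. If $t_\rho>t'$, the pair $(i,l)$ is not among those counted for $\rho$. Then $\rho+1\le q$ and $t_{\rho+1}<t'=T_{il}$, so $\rho+1$ is a strict witness at $t'$. Both cases are contradictions.

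Let $s^*$ be the value of $s$ at $x(t^*)$, and let
\[
\mathcal T=\{t:\ t^*<t<t^*+\delta/s^*,\ \ \tau(t)>\tau(t^*)-1\}.
\]
For $t\in\mathcal T$ we have $I_t(x(t))=1$. By the claim, $I_t$ vanishes at points arbitrarily close to $x(t^*)$ from below. So for almost every $t\in\mathcal T$, the step function $I_t(\cdot)$ has an upward jump in $[x(t^*),x(t)]$.

At that jump $T_{il}\le t$, while $T_{il'}>t$ for every point $X_{l'}$ below $X_l$, including $X_j$. Hence the jump is counted in \eqref{Gamma}, and for the given $t$ it cannot be assigned to a second index $l$.

\smallskip\noindent\emph{Step 2: the weight of a jump.}
At $X_i=x(t)$, put $b=ts$, so that $Z=b+D$, and let
\[
w(t)=\frac{\bF(T)\,\phi_{1/4}(X_l+(b-D)/2)}{\bF(t)^2}.
\]
Write $b_0$ for the value of $b$ at $t_q$, and restrict $D$ to $D\le(\sqrt2-1)b_0$. We show that $w$ increases on $[t_q,\infty)$. We have $dT/db=V/(\nu s^3)$, $dt/db=(V-DZ)/(\nu s^3)$ and $\lambda(T)\le\lambda(t)Z/b$. Therefore
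\[
\frac{d\log w}{db}\ge\frac{\lambda(t)}{\nu s^3b}\{V(b-D)-2DZb\}-(b-D)-2X_l .
\]
The restriction on $D$ gives $2Db\le(b-D)Z$, so the braces are at least $(b-D)\nu s^2$. Also $\lambda(t)/s\ge\nu b/(\nu s^2+b^2)\ge\nu b/V\ge b$. Hence the derivative is nonnegative.

It follows that $\bF(T)\phi_{1/4}(S)\ge w(t_q)\bF(t)^2$ at the jump found for $t$. These jumps therefore contribute at least $w(t_q)\int_{\mathcal T}f$ to the inner integral in \eqref{Gamma}.

Put $\beta=\nu b_0/V$. On $[t^*,t^*+\delta/s^*]$ we have $s^{*2}(\nu+t^2)\le V$, so $\lambda(t)\ge\beta s^*$. Consequently
\[
\int_{\mathcal T}f\ge a\min\{1,(K+2)(1-e^{-\beta\delta})\}\ge a\min(1,K'\beta\delta),
\]
where the second step uses concavity and $K'=1/\log\frac{K+2}{K+1}\ge\max(K+1,1.44)$.

\smallskip\noindent\emph{Step 3: averaging.}
Parametrize $D$ by the number $v\in(0,1]$ for which $T^2=(1+v)t_q^2$ at $x(t_q)$. Then $b_0^2=y_0V/(1+y_0v)$ and $D=b_0(\sqrt{1+v}-1)$. From $y_0<1/9$ and $V\le\nu$,
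\[
\frac{dD}{dv}\ge\frac{\sqrt{y_0V}}2e^{-2v/3},\qquad \beta\ge\sqrt{0.9h_0},\qquad 1.44\,\beta D\ge1.9v .
\]
Since $\lambda/t$ decreases, $\bF(T)/\bF(t_q)\ge e^{-(h_0+1)v/2}$. Therefore
\[
a\,w(t_q)\ge q^{-1}e^{-(h_0+1)v/2}\phi_{1/4}(X_l+c),\qquad c=\tfrac12(b_0-D)\in[0,\tfrac12\sqrt{h_0}\,].
\]

Given $X_l=x\le0$ and $K$, the $K$ lower points are independent, with density at most $r(x)=1.129+2|x|$. This uses the fact that the normal hazard function has slope at most $1$. With $U=\min(1,1.9v)$,
\begin{equation}\label{gap}
\bE\bigl[\min(1,K'\beta\delta)\mid X_l=x,K\bigr]\ge\int_0^U\Bigl(1-\frac{r(x)u}{(K+1)\beta}\Bigr)_+^Kdu\ge\int_0^Ue^{-r(x)u/\beta}\,du .
\end{equation}
The second inequality follows by evaluating both integrals.

Next we integrate over $x\le0$. The product $\phi_{1/2}(x)\phi_{1/4}(x+c)$ is $\phi_{3/4}(c)$ times the $N(-2c/3,1/6)$ density. Its mass on $x\le0$ is $\phi_{3/4}(c)\Phi(\sqrt{8/3}\,c)$, which is log-concave in $c$. Checking $c=0$ and $c=\frac12\sqrt{\max(h_0,3.81)}$ shows that this mass is at least $0.2303\,\eta^{1/6}$.

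Under the same weight, the mean of $|x|$ given $x\le0$ increases in $c$, and is at most $\sqrt{h_0}/3+0.053$. So the mean of $r(x)/\beta$ is at most $1.4$. By Jensen's inequality we may replace $r(x)/\beta$ by $1.4$ in \eqref{gap}.

Finally, $\bE\sqrt V\ge\sqrt\nu$. The $\chi^2_{\nu+2}$ law has median below $\nu+2$ and density at most $1/(2\sqrt{\pi\nu})$. Hence
\[
\bE\bigl[\sqrt V\,\one\{V\le\nu\}\bigr]=\bE\sqrt V\cdot P(\chi^2_{\nu+2}\le\nu)\ge0.403\sqrt\nu .
\]
Collecting these bounds over the $m-2$ indices $l$,
\[
\frac{q\,\Gamma}{m-2}\ge0.403\cdot0.2303\,\eta^{1/6}\,\frac{\sqrt{h_0}}2\int_0^1e^{-(h_0/2+7/6)v}\,\frac{1-e^{-1.4\min(1,1.9v)}}{1.4}\,dv .
\]
The integral is elementary, and exceeds $0.0945$ at $h_0=3.81$. It is therefore at least $0.0945\,\eta^{1/2}$ in general. Since $\sqrt{h_0}/2>0.944$, the right side exceeds $0.0082\,\eta$. \qed

\section{Proof of Proposition~\ref{prop:counter}}\label{app:counter}
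Let $Y$ be the false discovery proportion minus $\frac13\one\{|X_1-X_2|\ge t_3\}$. Then $\bE Y=FDR-\alpha/3$ and $Y\ge-1/3$. Let
\[
B=\{X_3-\min(X_1,X_2)\ge t_1+t_3\}.
\]
On $B$, we have $Y=0$ if $|X_3-\max(X_1,X_2)|\ge t_3$. Otherwise $|X_1-X_2|>t_1$ and $R=2$, so $Y=1/6$. This second case includes $B\cap\{|X_3-X_1|<t_3\}$. Hence
\[
\bE Y\ge\tfrac16P(|X_3-X_1|<t_3)-\tfrac12P(B^c).
\]
As $M\to\infty$, the first probability is $\exp\{-(\frac12+o(1))M^2\}$. The second is at most $P\{X_3-\frac12(X_1+X_2)<t_1+t_3\}=\exp\{-(\frac23+o(1))M^2\}$. \qed

\section{Technical lemma}
The following facts are standard. We include short proofs for convenience.

\begin{lemma}\label{lem:t}
Let $1<\nu<\infty$ and $t>0$.
\begin{enumerate}
\item[(a)] $t\le\psi\le t+1/t$. Equivalently, $h\le H\le h+1-y$.
\item[(b)] $\psi$ and $H$ increase, while $\psi/t$, $\lambda/t$ and $\bF(t)(1+t^2/\nu)^{\nu/2}$ decrease.
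\item[(c)] $\bE_ts^2=1-H/\nu\le H/t^2$.
\item[(d)] At a fixed value of $\bF(t)$, $H$ is nondecreasing in $\nu$. In particular, $H\ge4.29$ if $\nu\ge30$ and $\bF\le0.025$. If $\nu\ge1000$, then $H\ge4.57$, $7.42$, $8.67$ for $\bF\le0.025$, $0.005$, $0.0025$, respectively.
\item[(e)] $\bE(\chi^2_k-k)_+=\bE(k-\chi^2_k)_+\le\sqrt{k/\pi}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\gamma=(1+t^2/\nu)f$, so that $\psi=\gamma/\bF$. Part (a) follows by integrating
\[
-\Bigl(\frac\gamma t\Bigr)'=(1+t^{-2})f,\qquad -\Bigl(\frac{t\gamma}{1+t^2}\Bigr)'=\Bigl\{1-\frac{2(1+t^2/\nu)}{(1+t^2)^2}\Bigr\}f .
\]
Part (b) follows from (a) and the identities
\[
(\log\psi)'=\frac{\nu\psi-(\nu-1)t}{\nu+t^2},\qquad \frac{d\log H}{d\log t}=1+H-(\nu+1)y .
\]
For (c), note that $\bE(s^2\mid T=x)=(\nu+1)/(\nu+x^2)$, and integrate $(xf)'=\nu f\{(\nu+1)/(\nu+x^2)-1\}$ over $x\ge t$.

For (d), let $\nu<\nu'$ and $\bF_\nu(t)=\bF_{\nu'}(ct)$. The logarithmic derivative of $f_\nu(x)/\{cf_{\nu'}(cx)\}$ has the sign of an increasing linear function of $x^2$, so the ratio first decreases and then increases. By Rolle's theorem it equals $1$ somewhere in $(0,t)$ and somewhere in $(t,\infty)$. It is therefore at most $1$ at $t$, which is the claim. The numerical bounds follow from (b) and the quantiles $2.0423$ for $\nu=30$ and $1.9623$, $2.5808$, $2.8133$ for $\nu=1000$.

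In (e), both expectations equal $2(k/2)^{k/2}e^{-k/2}/\Gamma(k/2)$, where $\Gamma$ is here the gamma function. The bound is Stirling's inequality.
\end{proof}

\end{document}
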